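\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[theor]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{Staircase characters and tensor products for alternating groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
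Let $m\ge 3$ and $n=m(m+1)/2$. The character of $\Sym_n$ labeled by the staircase $(m,m-1,\ldots,1)$ splits on $\Alt_n$ into two irreducible characters $\varphi^+$ and $\varphi^-$. We prove Slonim's conjecture that each of $\varphi^+\varphi^+$, $\varphi^+\varphi^-$ and $\varphi^-\varphi^-$ contains every nontrivial irreducible character of $\Alt_n$. In fact, every such character occurs at least $\lfloor (m-1)/2\rfloor$ times in each product, and this bound is attained for all $m$.

For symmetric groups, we find the optimal additive improvement of the Pak--Panova character bound for the square of the staircase character, and show that the least multiplicity of a nonlinear irreducible character in this square is $m-1$. The proofs use a Pieri-type inequality for Kronecker products.
\end{abstract}

\maketitle

\section{Introduction}

Heide, Saxl, Tiep and Zalesski \cite{HSTZ} showed that, outside one family of unitary groups, the square of the Steinberg character of a finite simple group of Lie type contains all irreducible characters. They asked for an analogue for alternating groups. Most of the subsequent work concerns symmetric groups, where Saxl proposed the staircase
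$$\rho_m=(m,m-1,\ldots,1)\vdash n_m:=m(m+1)/2$$
as a substitute for the Steinberg character; see \cite{PPV,Ik1,LuS,HR}. Write $\chi^\lambda$ for the character of the complex Specht module $S^\lambda$, and set
$$g_m(\lambda):=\langle \chi^{\rho_m}\chi^{\rho_m},\chi^\lambda\rangle .$$
Saxl's conjecture, that $g_m(\lambda)>0$ for all $\lambda\vdash n_m$, was recently proved by OpenAI \cite{O1}; an exposition is given by Slonim \cite{Sl}. The companion paper \cite{O2} finds, for each $n\neq 2,4,9$, an irreducible character of $\Sym_n$ whose square contains all irreducible characters.

This paper settles the staircase problem for the alternating groups themselves. Let $n=n_m$. As $\rho_m$ is self-conjugate, the restriction of $\chi^{\rho_m}$ to $\Alt_n$ is a sum $\varphi^++\varphi^-$ of two irreducible characters. By \cite{O1}, every irreducible character of $\Alt_n$ lies in at least one of $\varphi^+\varphi^+$, $\varphi^+\varphi^-$, $\varphi^-\varphi^-$. On the basis of computations for $3\le m\le 10$, Slonim \cite[Conjecture 9.1]{Sl} conjectured that every nontrivial one lies in all three.

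Our main result proves this conjecture, with a sharp bound on the multiplicities:

\begin{thm}\label{main}
Let $m\ge 3$ and $n=n_m$. Every nontrivial irreducible character of $\Alt_n$ occurs in each of
$$\varphi^+\varphi^+,\qquad \varphi^+\varphi^-,\qquad \varphi^-\varphi^-$$
with multiplicity at least $\lfloor (m-1)/2\rfloor$. The restriction of $\chi^{(n-1,1)}$ occurs in one of these products with exactly this multiplicity.
\end{thm}

The trivial character has to be excluded. It occurs only in $\varphi^+\varphi^-$ if $m\equiv 2\pmod 4$, and only in the two squares otherwise \cite[\S9.2]{Sl}.

\smallskip
For a self-conjugate partition $\mu$, let $\hat\mu$ be the partition formed by its diagonal hook lengths; thus $\hat\rho_m=(2m-1,2m-5,\ldots)$. Extending a positivity criterion from \cite{PPV}, Pak and Panova \cite[Theorem 1.1]{PP} proved that $\langle\chi^\mu\chi^\mu,\chi^\lambda\rangle\ge|\chi^\lambda(\hat\mu)|$ for all $\lambda$. Slonim's conjecture is equivalent to the strictness of this inequality for $\mu=\rho_m$ and all $\lambda\ne(n),(1^n)$; see Lemma \ref{alt} below. We determine the smallest possible gap:

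\begin{thm}\label{gap}
Let $m\ge 3$, $n=n_m$, and let $\lambda\vdash n$ be different from $(n)$ and $(1^n)$. Then
$$g_m(\lambda)\ge|\chi^\lambda(\hat\rho_m)|+2\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,$$
with equality for $\lambda=(n-1,1)$. If $\lambda$ is self-conjugate, then
$$g_m(\lambda)\ge|\chi^\lambda(\hat\rho_m)|+4\Bigl\lfloor\frac{m-1}2\Bigr\rfloor.$$
\end{thm}

A recursively defined lower bound for $g_m(\lambda)$ is discussed in \cite[\S9.1]{Sl}, where it is noted that $g_m((2,1^{n-2}))=m-1$. Theorem \ref{gap} and its proof show that this is the extreme case:

\begin{cor}\label{min}
For $m\ge 3$, the least multiplicity of a nonlinear irreducible character of $\Sym_{n_m}$ in $\chi^{\rho_m}\chi^{\rho_m}$ is $m-1$.
\end{cor}

The proof in \cite{O1} works with a particular cyclic submodule $W_m\subseteq S^{\rho_m}\otimes S^{\rho_m}$. One of its steps is a surjection from $W_m$ onto the module induced from $W_{m-1}\boxtimes S^{(m)}$; see \cite[Lemma 4.2]{Sl}. Our last result extends this to the full tensor product, and to a larger class of shapes:

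\begin{thm}\label{pieri}
Let $\lambda$ and $\mu$ be partitions of $n$ with at most $r$ parts, and suppose that $\lambda_i\le r-i$ for $1\le i\le r$. Let $\tilde\lambda$ and $\tilde\mu$ be obtained from them by adding a column of length $r$. Then $S^{\tilde\lambda}\otimes S^{\tilde\mu}$ has a submodule isomorphic to
$$\Ind_{\Sym_n\times\Sym_r}^{\Sym_{n+r}}\bigl((S^\lambda\otimes S^\mu)\boxtimes S^{(r)}\bigr).$$
\end{thm}

To deduce Theorem \ref{gap}, we split $\End(S^{\rho_m})$ into the span of the even permutations and the span of the odd ones, and look for copies of $S^\lambda$ in both. Theorem \ref{pieri} gives a submodule that comes from adding a column to $\rho_{m-1}$, and twisting by the sign gives another that comes from adding a row. A nonzero vector of the first which is orthogonal to the second has nonzero even and odd parts. Such vectors are plentiful, because the pairing between the two submodules factors through $\rho_{m-2}$. The argument applies when $\lambda$ has a row or a column of length at least $m$. For the remaining $\lambda$ we have $\chi^\lambda(\hat\rho_m)=0$, and we use the two-row step of \cite{O1}. No computer calculations are needed.

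Theorem \ref{gap} concerns the difference of $g_m(\lambda)$ and $|\chi^\lambda(\hat\rho_m)|$. We do not know whether $(n-1,1)$, for even $m$, is also extremal for their ratio.

\begin{question}
Is $g_m(\lambda)\ge(m-1)|\chi^\lambda(\hat\rho_m)|$ for all $\lambda\neq(n_m),(1^{n_m})$?
\end{question}

Section 2 collects the facts we need about symmetric and alternating groups, and Theorem \ref{pieri} is proved in Section 3. In Section 4 we derive recursive inequalities for the even and odd parts of $\End(S^{\rho_m})$. These are applied in Section 5 to prove Theorems \ref{main} and \ref{gap} and Corollary \ref{min}.

\section{Preliminaries}

We write $\lambda'$ for the conjugate of $\lambda$, and call the partitions $(n)$ and $(1^n)$ \emph{linear}. For $\lambda\vdash n_m$, the notation $\eta\prec\lambda$ means that $\eta\vdash n_{m-1}$ and that $\lambda/\eta$ is a horizontal strip, necessarily of size $m$. Such an $\eta$ exists if and only if $\lambda_1\ge m$. If $\lambda_1=m$, it is unique and is obtained by deleting the first row of $\lambda$. Set
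$$t_m:=\Bigl\lfloor\frac{m-1}2\Bigr\rfloor,\qquad u_m(\lambda):=\frac{g_m(\lambda)-|\chi^\lambda(\hat\rho_m)|}2 .$$
Since $\rho_m'=\rho_m$, we have $g_m(\lambda')=g_m(\lambda)$ and $u_m(\lambda')=u_m(\lambda)$.

We use the following results of \cite{O1}, in the form given in \cite[Lemmas 1.2, 4.2, 4.3 and (4.1)]{Sl}. The decomposition of $S^{(m,m-1)}\otimes S^{(m,m-1)}$ which enters (ii) is from \cite{BWZ}.

\begin{theor}\label{saxl}
There are submodules $W_m\subseteq S^{\rho_m}\otimes S^{\rho_m}$, $m\ge1$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $W_m$ contains $S^\lambda$ for every $\lambda\vdash n_m$. In particular, $g_m(\lambda)\ge1$.
\item For $m\ge3$, $W_m$ maps onto $\Ind_{\Sym_{n_{m-2}}\times\Sym_{2m-1}}^{\Sym_{n_m}}\bigl(W_{m-2}\boxtimes\bigoplus_\nu S^\nu\bigr)$, where $\nu$ runs over the partitions of $2m-1$ with at most four parts.
\end{enumerate}
\end{theor}

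Next we recall the split characters of $\Alt_n$; see \cite[\S2.5]{JK}. Let $\mu\vdash n\ge3$ be self-conjugate, and let $H_\mu$ be the order of the centralizer in $\Sym_n$ of a permutation of cycle type $\hat\mu$. Then $\chi^\mu(\hat\mu)=\pm1$, and the irreducible constituents of $\chi^\mu$ on $\Alt_n$ are $(\chi^\mu\pm\delta_\mu)/2$. Here $\delta_\mu$ vanishes outside the two $\Alt_n$-classes of cycle type $\hat\mu$, and its values on these classes are the two square roots of $\chi^\mu(\hat\mu)H_\mu$.

The following calculation is the one underlying \cite{BB,PPV,PP}.

\begin{lem}\label{alt}
Let $m\ge2$ and $\lambda\vdash n=n_m$, and let $\psi$ be an irreducible constituent of the restriction of $\chi^\lambda$ to $\Alt_n$. Then
$$\min_{\alpha,\beta\in\{+,-\}}\langle\varphi^\alpha\varphi^\beta,\psi\rangle=
\begin{cases}u_m(\lambda)&\text{if }\lambda\ne\lambda',\\ u_m(\lambda)/2&\text{if }\lambda=\lambda'.\end{cases}$$
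In particular, $u_m(\lambda)$ is a non-negative integer, and it is even if $\lambda=\lambda'$.
\end{lem}

\begin{proof}
Put $\chi=\chi^{\rho_m}$, $\delta=\delta_{\rho_m}$, $\epsilon=\chi(\hat\rho_m)$ and $v=\epsilon\chi^\lambda(\hat\rho_m)$. Regarding $\alpha,\beta$ as $\pm1$, we have
$$4\varphi^\alpha\varphi^\beta=\chi^2+(\alpha+\beta)\epsilon\delta+\alpha\beta\delta^2 .$$
All inner products below are taken over $\Alt_n$.

If $\lambda\ne\lambda'$, then $\langle\chi^2,\psi\rangle=2g_m(\lambda)$, $\langle\delta,\psi\rangle=0$ and $\langle\delta^2,\psi\rangle=2v$. So the multiplicity of $\psi$ is $(g_m(\lambda)+\alpha\beta v)/2$.

If $\lambda=\lambda'$, then $\langle\chi^2,\psi\rangle=g_m(\lambda)$ and $\langle\delta^2,\psi\rangle=v$, as $\chi^2$ and $\delta^2$ are $\Sym_n$-invariant. For $\lambda\ne\rho_m$ we have $\langle\delta,\psi\rangle=0$, and the multiplicity is $(g_m(\lambda)+\alpha\beta v)/4$. For $\lambda=\rho_m$ we have $v=1$ and $\langle\delta,\psi\rangle=\pm1$. The multiplicity is then $(g_m(\lambda)-1)/4$ if $\alpha\neq\beta$, and $(g_m(\lambda)+1\pm2)/4$ if $\alpha=\beta$. In each case the minimum is as stated.
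\end{proof}

The partitions with no long row or column can be handled at once.

\begin{lem}\label{box}
Let $m\ge2$, and suppose that $\lambda\vdash n_m$ satisfies $\lambda_1,\lambda'_1\le m-1$. Then $m\ge5$, $g_m(\lambda)\ge2m-5$, and $u_m(\lambda)\ge m-2$.
\end{lem}

\begin{proof}
The inequality $n_m\le(m-1)^2$ gives $m\ge5$. All hook lengths of $\lambda$ are at most $2m-3$, so $\chi^\lambda(\hat\rho_m)=0$ by the Murnaghan--Nakayama rule. Thus the integer $u_m(\lambda)$ equals $g_m(\lambda)/2$, and it suffices to bound $g_m(\lambda)$.

If $\nu\subseteq\lambda$, then some Littlewood--Richardson coefficient $c^\lambda_{\zeta\nu}$ is positive. Hence, by Theorem \ref{saxl}, $g_m(\lambda)$ is at least the number of partitions $\nu\subseteq\lambda$ of $2m-1$ with at most four parts.

Conjugating if necessary, assume that $\lambda_3\ge\lambda'_3$. From $n_m\le3(m-1)+(m-4)\lambda_4$ we get
$$\lambda_4\ge\frac{(m-2)(m-3)}{2(m-4)}>\frac{m-1}2,$$
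so $\lambda_4\ge m/2$. The first two rows and the first two columns of $\lambda$ together contain at most $4(m-1)-4$ boxes, and there are at most $(\lambda_3-2)^2$ other boxes. Therefore
$$(\lambda_3-2)^2\ge\frac{m^2-7m+16}2>\Bigl(\frac{2m}3-2\Bigr)^2,$$
the last inequality being equivalent to $m^2-15m+72>0$. It follows that $\lambda_3\ge y:=\lfloor2m/3\rfloor+1$.

A partition $\nu$ of $2m-1$ has $\nu_4<m/2$, so if it is contained in the rectangle $(y^4)$, then it is contained in $\lambda$. Write $3y=2m-1+c$, where $c\in\{2,3,4\}$. Passing to complements in the rectangle, we see that $g_m(\lambda)$ is at least the number of partitions of $y+c$ contained in $(y^4)$.

Let $p(d)$ be the number of partitions of $d$ with at most four parts. Then $p(7)=11$, and $p(d)-p(d-1)$ counts the partitions of $d$ with all parts in $\{2,3,4\}$. There are at least three of these for $d=8,9$, and hence for all $d\ge8$. So $p(d)\ge3d-10$ for $d\ge7$, and this applies to $d=y+c$. The number of partitions of $y+c$ with first part greater than $y$ is at most $f_c$, where $(f_2,f_3,f_4)=(2,4,7)$. We conclude that
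$$g_m(\lambda)\ge3(y+c)-10-f_c=2m-11+(4c-f_c)\ge2m-5. \qedhere$$
\end{proof}

We will also need a few explicit values.

\begin{exam}\label{small}
(a) Let $m\ge3$ and $\lambda=(n_m-1,1)$. The restriction of $\chi^{\rho_m}$ to $\Sym_{n_m-1}$ is a sum of $m$ distinct irreducible characters, so $g_m(\lambda)=m-1$. A permutation of type $\hat\rho_m$ has one fixed point if $m$ is odd, and none if $m$ is even. Hence $\chi^\lambda(\hat\rho_m)$ is $0$ or $-1$ respectively, and $u_m(\lambda)=t_m$.

\smallskip
(b) The character $\chi^{\rho_3}$ has the values $16,-2,-2,1$ on the classes of types $(1^6)$, $(3,1^3)$, $(3^2)$, $(5,1)$, whose sizes are $1,40,40,144$, and it vanishes elsewhere. Thus
$$45\,g_3(\lambda)=16\chi^\lambda(1^6)+10\chi^\lambda(3,1^3)+10\chi^\lambda(3^2)+9\chi^\lambda(5,1).$$
Up to conjugation of $\lambda$, the character table of $\Sym_6$ gives
$$\begin{array}{c|cccccc}
\lambda&(6)&(5,1)&(4,2)&(4,1,1)&(3,3)&(3,2,1)\\ \hline
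g_3(\lambda)&1&2&3&4&2&5\\
u_3(\lambda)&0&1&1&2&1&2
\end{array}$$

\smallskip
(c) We claim that $g_4((5,5))=6$ and $u_4((5,5))=3$. By Young's rule, $g_4((5,5))=d_5-d_4$, where $d_j$ is the inner product with itself of the restriction of $\chi^{\rho_4}$ to $\Sym_{10-j}\times\Sym_j$. In terms of skew Schur functions,
$$d_j=\sum_{\kappa\vdash10-j}\langle s_{\rho_4/\kappa},s_{\rho_4/\kappa}\rangle.$$
For $j=4$, the nonzero functions $s_{\rho_4/\kappa}$ are $s_1^4$ (once) and $s_1s_{21}$ (six times), so $d_4=24+6\cdot3=42$. For $j=5$, they are $s_{\rho_3/(1)}$ (twice) and
$$s_1^2s_{21}=s_{41}+2s_{32}+2s_{311}+2s_{221}+s_{2111}$$
(three times), so $d_5=2\cdot3+3\cdot14=48$. Finally, $(5,5)$ has no hook of length $7$, so its character vanishes at $\hat\rho_4=(7,3)$.
\end{exam}

\section{Proof of Theorem \ref{pieri}}

For a finite set $\Gamma$, let $\Sym(\Gamma)$ be its symmetric group. For $I\subseteq\Gamma$ we have the idempotents
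$$h_I:=\frac1{|I|!}\sum_{\sigma\in\Sym(I)}\sigma,\qquad e_I:=\frac1{|I|!}\sum_{\sigma\in\Sym(I)}\sgn(\sigma)\sigma .$$
Keep the notation of Theorem \ref{pieri}, let $\Omega=\{1,\ldots,n+r\}$, and let $I$ be an $r$-subset of $\Omega$. As $\tilde\lambda$ has exactly $r$ rows, there is only one way to remove a vertical strip of size $r$ from it. So Pieri's rule gives $e_IS^{\tilde\lambda}\cong S^\lambda$ as $\Sym(\Omega\setminus I)$-modules, and likewise $e_IS^{\tilde\mu}\cong S^\mu$. The group $\Sym(I)$ acts trivially on $e_IS^{\tilde\lambda}\otimes e_IS^{\tilde\mu}$, and $\Sym(\Omega)$ permutes these subspaces as it permutes the sets $I$. Hence Theorem \ref{pieri} follows from the next statement.

\begin{prop}\label{direct}
Under the hypotheses of Theorem \ref{pieri}, the sum of the subspaces $e_IS^{\tilde\lambda}\otimes e_IS^{\tilde\mu}$ of $S^{\tilde\lambda}\otimes S^{\tilde\mu}$, over all $r$-subsets $I\subseteq\Omega$, is direct.
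\end{prop}

We pass to leading terms, and then write the resulting map as a product of injective raising operators. The second step uses a device from the proof of McKay's propagation theorem for the Foulkes conjecture \cite{Mc,Ik2}.

\begin{proof}
We work with Specht polynomials in variables $x_\omega$, $\omega\in\Omega$. For $C\subseteq\Omega$, let $\Delta_C(x)$ be the Vandermonde determinant in the variables indexed by $C$. For $\Gamma\subseteq\Omega$ and $\kappa\vdash|\Gamma|$, the $\Sym(\Gamma)$-module $S^\kappa$ is realized as the span $P^\kappa_\Gamma(x)$ of the products $\prod_j\Delta_{C_j}(x)$, where $\Gamma=\bigsqcup_jC_j$ and $|C_j|=\kappa'_j$. In every monomial of such a product, exactly $\kappa_{i+1}$ of the variables indexed by $\Gamma$ have exponent $i$.

We have $\Delta_I(x)P^\lambda_{\Omega\setminus I}(x)\subseteq e_IP^{\tilde\lambda}_\Omega(x)$, and equality holds by dimension. Using a second set of variables $y_\omega$ for the second tensor factor, we must therefore rule out a relation
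\begin{equation}\label{relation}
\sum_I\Delta_I(x)\Delta_I(y)F_I=0,\qquad F_I\in P^\lambda_{\Omega\setminus I}(x)\otimes P^\mu_{\Omega\setminus I}(y),
\end{equation}
in which the $F_I$ are not all zero.

Give the monomial $\prod_\omega x_\omega^{i_\omega}y_\omega^{j_\omega}$ the weight $\sum_\omega i_\omega j_\omega$. The monomials of $\Delta_I(x)\Delta_I(y)$ correspond to pairs of bijections $a,b\colon I\to\{0,\ldots,r-1\}$. By the Cauchy--Schwarz inequality, the weight $\sum_\omega a(\omega)b(\omega)$ is largest exactly when $a=b$, and the coefficient of the monomial is then $1$. Let $w$ be the largest weight occurring in any $F_I$, and let $F_I^\circ$ be the part of $F_I$ of weight $w$. The terms of top weight in \eqref{relation} give
\begin{equation}\label{top}
\sum_I\sum_aF_I^\circ\prod_{\omega\in I}(x_\omega y_\omega)^{a(\omega)}=0,
\end{equation}
where $a$ runs over the bijections $I\to\{0,\ldots,r-1\}$.

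Consider the Hermitian space with an orthonormal basis consisting of the words, with positions indexed by $\Omega$, in the alphabet $\{0,\ldots,r-1\}^2\cup\{\star\}$. Identify a monomial with the word $((i_\omega,j_\omega))_{\omega}$ of its exponents. For each $I$, regard the monomials of $F_I^\circ$ as words with $\star$ in all positions of $I$, and let $F$ be the sum over $I$ of the resulting vectors. The positions of the stars determine $I$, so $F\ne0$.

Let $R_i$ send a word to the sum of all words obtained from it by changing one star into the letter $(i,i)$. The left side of \eqref{top} is then $R_{r-1}\cdots R_1R_0F$. The adjoint $R_i^*$ changes one letter $(i,i)$ into a star in all possible ways. Changes in distinct positions commute, so $R_i^*R_i-R_iR_i^*$ multiplies each word by its number of stars minus its number of letters $(i,i)$.

Every word occurring in $v=R_{i-1}\cdots R_0F$ has $r-i$ stars, and at most $\lambda_{i+1}\le r-i-1$ letters $(i,i)$. Hence
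$$\|R_iv\|^2\ge\|R_iv\|^2-\|R_i^*v\|^2\ge\|v\|^2 .$$
Applying this for $i=0,\ldots,r-1$, we get $R_{r-1}\cdots R_0F\ne0$, contrary to \eqref{top}.
\end{proof}

The hypothesis on $\lambda$ cannot simply be omitted. If $r=2$ and $\lambda=\mu=(1,1)$, then the induced module has dimension $6$, while $S^{(2,2)}\otimes S^{(2,2)}$ has dimension $4$.

\section{Even and odd endomorphisms}

Let $\Gamma$ be a set of size $n_j$, $j\ge1$. Write $\chi_\Gamma$ for the character $\chi^{\rho_j}$ of $\Sym(\Gamma)$, extended linearly to $\C\Sym(\Gamma)$, and $z_\Gamma$ for the corresponding central idempotent. We regard
$$B(\Gamma):=z_\Gamma\C\Sym(\Gamma)\cong\End(S^{\rho_j})\cong S^{\rho_j}\otimes S^{\rho_j}$$
as an $\Sym(\Gamma)$-module under conjugation. It has the invariant Hermitian inner product $\langle X,Y\rangle=\chi_\Gamma(XY^*)$, where $*$ is the antilinear extension of $\sigma\mapsto\sigma^{-1}$.

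Let $\theta$ be the automorphism $\sigma\mapsto\sgn(\sigma)\sigma$ of the group algebra. It commutes with $*$ and with conjugation, and interchanges $h_I$ and $e_I$. As $\rho_j$ is self-conjugate, $\theta$ preserves $\chi_\Gamma$ and $z_\Gamma$. So it acts on $B(\Gamma)$ as a self-adjoint involution, and its eigenspaces $B^+(\Gamma)$ and $B^-(\Gamma)$ are submodules.

\begin{lem}\label{parity}
Let $j\ge2$ and $\lambda\vdash n_j$. The multiplicity of $S^\lambda$ in $B^\pm(\Gamma)$ is $\bigl(g_j(\lambda)\pm\chi^\lambda(\hat\rho_j)\bigr)/2$. In particular, the smaller of the two multiplicities is $u_j(\lambda)$.
\end{lem}

\begin{proof}
Let $Q$ be the operator on $S^{\rho_j}$ which acts as $1$ and $-1$ on the two irreducible summands for the alternating group. Then $Q\sigma=\sgn(\sigma)\sigma Q$, so $\theta$ acts on $\End(S^{\rho_j})$ as conjugation by $Q$. The difference of the characters of $B^+(\Gamma)$ and $B^-(\Gamma)$ is therefore $\sigma\mapsto|\tr(\sigma Q)|^2$. This is $0$ for odd $\sigma$ and $|\delta_{\rho_j}(\sigma)|^2$ for even $\sigma$. So it equals $H_{\rho_j}$ on the class of type $\hat\rho_j$ and vanishes elsewhere, and its inner product with $\chi^\lambda$ is $\chi^\lambda(\hat\rho_j)$.
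\end{proof}

Let $j\ge2$, let $I$ be a $j$-subset of $\Gamma$, and let $f$ be $e_I$ or $h_I$. By Pieri's rule, $fS^{\rho_j}\cong S^{\rho_{j-1}}$ as $\Sym(\Gamma\setminus I)$-modules. Hence
\begin{equation}\label{absorb}
z_\Gamma f=z_\Gamma fz_{\Gamma\setminus I},
\end{equation}
and $X\mapsto z_\Gamma fX$ is an isomorphism from $B(\Gamma\setminus I)$ onto $fB(\Gamma)f$.

The subspace $e_IB(\Gamma)e_I$ corresponds to $e_IS^{\rho_j}\otimes e_IS^{\rho_j}$. By Proposition \ref{direct}, applied with $\lambda=\mu=\rho_{j-1}$ and $r=j$, the $\Sym(\Gamma)$-homomorphism
$$\Phi\colon\bigoplus_{|I|=j}B(\Gamma\setminus I)\longrightarrow B(\Gamma),\qquad(X_I)_I\longmapsto\sum_Iz_\Gamma e_IX_I,$$
is injective.

Applying $\theta$, we see that the sum of the subspaces $h_JB(\Gamma)h_J$, $|J|=j$, is direct as well. The map $X\mapsto(h_JXh_J)_J$ from $B(\Gamma)$ to the external direct sum of these subspaces is adjoint to the summation map, so it is surjective. Denote its kernel by
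$$K(\Gamma):=\{X\in B(\Gamma)\mid h_JXh_J=0\text{ for all $j$-subsets }J\subseteq\Gamma\},$$
and let $k_j(\lambda)$ be the multiplicity of $S^\lambda$ in $K(\Gamma)$. By Pieri's rule,
\begin{equation}\label{gk}
g_j(\lambda)=k_j(\lambda)+\sum_{\eta\prec\lambda}g_{j-1}(\eta).
\end{equation}

\begin{prop}\label{recursion}
Let $m\ge4$ and $\lambda\vdash n_m$. Then
\begin{enumerate}[\rm(i)]
\item $\displaystyle k_m(\lambda)\ge\sum_{\eta\prec\lambda}k_{m-1}(\eta)$;
\item $\displaystyle u_m(\lambda)\ge\sum_{\eta\prec\lambda}\Bigl(k_{m-1}(\eta)+\sum_{\zeta\prec\eta}u_{m-2}(\zeta)\Bigr)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $|\Omega|=n_m$. Throughout the proof, $I$ and $J$ are $m$-subsets of $\Omega$, and $T$ is a $(2m-1)$-subset. Put $\cU=\bigoplus_IB(\Omega\setminus I)$, so that $\Phi$ embeds $\cU$ in $B(\Omega)$. Note that $h_Je_I=0$ if $|I\cap J|\ge2$.

\smallskip
(i) By Pieri's rule, it suffices to show that $\Phi$ maps $\bigoplus_IK(\Omega\setminus I)$ into $K(\Omega)$. Let $X\in K(\Omega\setminus I)$; we check that $h_Je_IXh_J=0$ for all $J$. We may assume that $|I\cap J|\le1$, so that $J$ contains an $(m-1)$-subset $L$ of $\Omega\setminus I$. Now $h_L$ commutes with $e_I$, and $h_Lh_J=h_Jh_L=h_J$. Hence
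$$h_Je_IXh_J=h_Je_I(h_LXh_L)h_J=0 .$$

\smallskip
(ii) For $X=(X_I)_I\in\cU$ and $I\subset T$, define $X_{I,T}\in B(\Omega\setminus T)$ by
\begin{equation}\label{compress}
h_{T\setminus I}X_Ih_{T\setminus I}=z_{\Omega\setminus I}h_{T\setminus I}X_{I,T}.
\end{equation}
We claim that there is a constant $c\ge0$ such that, for all $X,Y\in\cU$,
\begin{equation}\label{pairing}
\langle\Phi X,\theta\Phi Y\rangle=c\sum_T\ \sum_{I\cup J=T}\langle X_{I,T},\theta Y_{J,T}\rangle .
\end{equation}

The left side is the sum over all $I,J$ of
$$\tau_{I,J}:=\chi_\Omega\bigl(e_IX_I(\theta Y_J)^*h_J\bigr)=\chi_\Omega\bigl(h_Je_IX_I(\theta Y_J)^*\bigr).$$
This vanishes if $|I\cap J|\ge2$. It also vanishes if $I\cap J=\emptyset$: the partition $\rho_{m-1}$ has only $m-1$ columns, so $e_IS^{\rho_m}\cong S^{\rho_{m-1}}$ has no nonzero $\Sym(J)$-fixed vector.

Suppose that $|I\cap J|=1$, and put $T=I\cup J$, $h=h_{T\setminus I}$ and $e=e_{T\setminus J}$. Elements supported on disjoint sets commute. So $h$ commutes with $e_I$, $e$ and $(\theta Y_J)^*$, while $e$ commutes with $h_J$ and $X_I$. Moreover, $h$ is absorbed by $h_J$, and $e$ by $e_I$. As $\chi_\Omega$ is a trace, it follows that
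$$\tau_{I,J}=\chi_\Omega\bigl(e_I\cdot hX_Ih\cdot e(\theta Y_J)^*e\cdot h_J\bigr).$$
By \eqref{compress}, we have $hX_Ih=z_{\Omega\setminus I}hX_{I,T}$ and $e(\theta Y_J)^*e=(\theta Y_{J,T})^*ez_{\Omega\setminus J}$. Substitute these, remove the two central idempotents by \eqref{absorb}, and absorb $h$ and $e$ again. This gives
$$\tau_{I,J}=\chi_\Omega(e_Ih_JZ),\qquad Z:=X_{I,T}(\theta Y_{J,T})^*\in B(\Omega\setminus T).$$

The element $e_Ih_J$ centralizes the simple algebra $B(\Omega\setminus T)$. So $Z\mapsto\chi_\Omega(e_Ih_JZ)$ is a trace on this algebra, and equals $c\chi_{\Omega\setminus T}$ for some $c$. Its value at $Z=z_{\Omega\setminus T}$ is the trace of the product of the orthogonal projections $e_I$ and $h_Jz_{\Omega\setminus T}$, whence $c\ge0$. As $\Sym(\Omega)$ is transitive on the pairs $(I,J)$ with $|I\cap J|=1$, the constant $c$ does not depend on the pair. This proves \eqref{pairing}.

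\smallskip
Let $M(T)$ be the permutation module of $\Sym(T)$ with orthonormal basis $[I]$, $I\subset T$. Define
$$\pi\colon\cU\longrightarrow\cV:=\bigoplus_TB(\Omega\setminus T)\otimes M(T),\qquad X\longmapsto\Bigl(\sum_{I\subset T}X_{I,T}\otimes[I]\Bigr)_T .$$
Applying the discussion before \eqref{gk} to each $\Gamma=\Omega\setminus I$, we see that $\pi$ is a surjective $\Sym(\Omega)$-homomorphism with kernel $\bigoplus_IK(\Omega\setminus I)$.

Let $A$ be the operator on $M(T)$ which sends $[I]$ to the sum of all $[J]$ with $I\cup J=T$. It is self-adjoint and commutes with $\Sym(T)$, and \eqref{pairing} reads
\begin{equation}\label{pairing2}
\langle\Phi X,\theta\Phi Y\rangle=c\,\langle\pi X,(\theta\otimes A)\pi Y\rangle .
\end{equation}
Let $M^+(T)$ and $M^-(T)$ be the sums of the eigenspaces of $A$ with non-negative and negative eigenvalues, respectively, and set
$$\cV^\pm:=\bigoplus_T\Bigl(B^\pm(\Omega\setminus T)\otimes M^+(T)\ \oplus\ B^\mp(\Omega\setminus T)\otimes M^-(T)\Bigr).$$
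By \eqref{pairing2}, every $Z$ in the submodule $\Phi(\pi^{-1}(\cV^\pm))$ satisfies $\pm\langle Z,\theta Z\rangle\ge0$. So this submodule meets $B^\mp(\Omega)$ trivially, and hence embeds in $B^\pm(\Omega)$. Since $\Phi$ is injective and $\pi$ is surjective, we obtain embeddings
\begin{equation}\label{embed}
\Ker(\pi)\oplus\cV^\pm\hookrightarrow B^\pm(\Omega).
\end{equation}

The multiplicity of $S^\lambda$ in $\Ker(\pi)$ is $\sum_{\eta\prec\lambda}k_{m-1}(\eta)$. Fix $T$. By Lemma \ref{parity}, the module $D$ in which each $S^\zeta$ has multiplicity $u_{m-2}(\zeta)$ embeds in both $B^+(\Omega\setminus T)$ and $B^-(\Omega\setminus T)$. So the module induced from $D\boxtimes M(T)$ embeds in both $\cV^+$ and $\cV^-$. By two applications of Pieri's rule, it contains $S^\lambda$ with multiplicity $\sum_{\eta\prec\lambda}\sum_{\zeta\prec\eta}u_{m-2}(\zeta)$. Now (ii) follows from \eqref{embed} and Lemma \ref{parity}.
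\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{gap}}

To apply Proposition \ref{recursion}, we need to choose a suitable $\eta\prec\lambda$. If $\lambda\vdash n_m$ and $\lambda_1\ge m$, let $\lambda^-\prec\lambda$ be obtained by removing the lowest box from each of the last $m$ columns of $\lambda$.

\begin{lem}\label{strip}
Let $m\ge4$, and let $\lambda\vdash n_m$ satisfy $\lambda_1\ge m$.
\begin{enumerate}[\rm(a)]
\item If $\lambda$ is not $(n_m)$, $(n_m-1,1)$ or $(5,5)$, then $\lambda^-$ is not $(n_{m-1})$ or $(n_{m-1}-1,1)$.
\item If $\lambda_1\ge\lambda'_1$, then no $\eta\prec\lambda$ is equal to $(1^{n_{m-1}})$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\lambda^-$ is $(n_{m-1})$ or $(n_{m-1}-1,1)$. If $\lambda_1\ge m+2$, then $\lambda$ and $\lambda^-$ have the same first two columns, so $\lambda$ is $(n_m)$ or $(n_m-1,1)$. Assume that $\lambda_1\le m+1$. The first part of $\lambda^-$ is $\max(\lambda_1-m,\lambda_2)$, so
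$$n_{m-1}-1\le\lambda_2\le\lambda_1\le m+1 .$$
This forces $m=4$ and $\lambda=(5,5)$.

(b) If $(1^{n_{m-1}})\prec\lambda$, then $\lambda_1\le m+1<n_{m-1}\le\lambda'_1$.
\end{proof}

\begin{lem}\label{kernel}
Let $m\ge3$. Then $k_m(\lambda)\ge1$ for every $\lambda\vdash n_m$ other than $(n_m)$ and $(n_m-1,1)$.
\end{lem}

\begin{proof}
If $\lambda_1<m$, then $k_m(\lambda)=g_m(\lambda)\ge1$ by \eqref{gk} and Theorem \ref{saxl}(i). For $\lambda_1\ge m$ we use induction on $m$. We have $g_2(\eta)=1$ for all $\eta\vdash3$. So \eqref{gk} and Example \ref{small}(b) show that $k_3$ takes the values $1,2,1,4,3$ at
$$(4,2),\quad(4,1,1),\quad(3,3),\quad(3,2,1),\quad(3,1,1,1),$$
respectively. By Example \ref{small}(c), $k_4((5,5))=6-g_3((5,1))=4$. In all other cases, Proposition \ref{recursion}(i) and Lemma \ref{strip}(a) give $k_m(\lambda)\ge k_{m-1}(\lambda^-)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
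The equality for $(n-1,1)$ is Example \ref{small}(a). We prove by induction on $m\ge2$ that, for all nonlinear $\lambda\vdash n_m$,
\begin{equation}\label{goal}
u_m(\lambda)\ge t_m,\qquad\text{and}\qquad u_m(\lambda)\ge2t_m\ \text{ if }\lambda=\lambda' .
\end{equation}
For $m=2$ this holds because $t_2=0$, and for $m=3$ it holds by Example \ref{small}(b). Let $m\ge4$. For $\eta\vdash n_{m-1}$, put
$$b(\eta):=k_{m-1}(\eta)+\sum_{\zeta\prec\eta}u_{m-2}(\zeta),$$
so that $u_m(\lambda)\ge\sum_{\eta\prec\lambda}b(\eta)$ by Proposition \ref{recursion}(ii). Call $\eta$ \emph{good} if it is nonlinear and different from $(n_{m-1}-1,1)$.

\smallskip
We first show that
\begin{equation}\label{good}
b(\eta)\ge t_m\quad\text{for all good }\eta .
\end{equation}
By Lemma \ref{kernel}, $k_{m-1}(\eta)\ge1$. This suffices for $m=4$, so assume that $m\ge5$. If $\eta_1<m-1$, then by \eqref{gk} and induction,
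$$b(\eta)=g_{m-1}(\eta)\ge2t_{m-1}\ge t_m.$$
If some $\zeta\prec\eta$ is nonlinear, then $b(\eta)\ge1+t_{m-2}=t_m$, again by induction.

It remains to consider the case where $\eta_1\ge m-1$ and all $\zeta\prec\eta$ are linear. Write $N=n_{m-2}$, and note that $N>m-1$. If $(N)\prec\eta$, then $\eta$ has two rows and $1\le\eta_2\le m-1$; but then $(N-1,1)\prec\eta$. Hence the only $\zeta\prec\eta$ is $(1^N)$, and $\eta$ is $(m,1^{N-1})$ or $(m-1,1^N)$. The first is impossible, since $(2,1^{N-2})\prec(m,1^{N-1})$. So $\eta=(m-1,1^N)$, and \eqref{gk} gives $b(\eta)\ge g_{m-1}(\eta)-1$. For $m\ge6$, this is at least $2t_{m-1}-1\ge t_m$. For $m=5$ we have $(4,1,1)\prec(7,1,1,1)=\eta'$, so $g_4(\eta)=g_4(\eta')\ge4$ by \eqref{gk}, and $b(\eta)\ge3$. This proves \eqref{good}.

\smallskip
Now let $\lambda\vdash n_m$ be nonlinear. We may assume that $\lambda_1\ge\lambda'_1$. If $\lambda_1<m$, then $u_m(\lambda)\ge m-2\ge t_m$ by Lemma \ref{box}. The partitions $(n_m-1,1)$ and $(5,5)$ are covered by Example \ref{small}. In all other cases $\lambda^-$ is good by Lemma \ref{strip}, and so $u_m(\lambda)\ge b(\lambda^-)\ge t_m$. This is the first inequality in \eqref{goal}.

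\smallskip
Finally, let $\lambda=\lambda'$. By Lemma \ref{alt}, $u_m(\lambda)$ is even, so it is enough to prove that $u_m(\lambda)\ge2t_m-1$. If $\lambda_1<m$, this follows from Lemma \ref{box}, since $m-2\ge2t_m-1$.

Suppose that $\lambda_1>m$. Every $\eta\prec\lambda$ has at least $m$ rows and is not a column, by Lemma \ref{strip}(b), so it is good. We claim that there are at least two such $\eta$. Group the columns of $\lambda$ by length, and let $c_1,\ldots,c_s$ be the sizes of the groups. As $\lambda_1\lambda'_1>m^2>n_m$, the partition $\lambda$ is not a rectangle, so $s\ge2$. The partitions $\eta\prec\lambda$ correspond to the integer vectors $(a_1,\ldots,a_s)$ with $0\le a_i\le c_i$ and $\sum_ia_i=m$. Take one such vector. Since $0<m<\sum_ic_i$ and $s\ge2$, there are $i\ne j$ with $a_i>0$ and $a_j<c_j$, and moving one unit from $a_i$ to $a_j$ gives a second vector. Hence $u_m(\lambda)\ge2t_m$ by \eqref{good}.

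Suppose that $\lambda_1=m$. Let $\eta$ be obtained from $\lambda$ by deleting the first row, and $\zeta$ by deleting the first row and the first column. Then $\zeta$ is self-conjugate, $\eta$ is the only partition with $\eta\prec\lambda$, and $\zeta$ is the only partition with $\zeta\prec\eta'$. The first parts of $\lambda$ and $\eta'$ are $m<n_m-1$ and $m-1<n_{m-1}-1$, so Lemma \ref{kernel} applies to both. Using \eqref{gk} twice, together with $g_{m-1}(\eta)=g_{m-1}(\eta')$, we get
$$g_m(\lambda)=k_m(\lambda)+k_{m-1}(\eta')+g_{m-2}(\zeta)\ge g_{m-2}(\zeta)+2 .$$
On the other hand, $\lambda$ has exactly one hook of length $2m-1$, and removing it leaves $\zeta$. By the Murnaghan--Nakayama rule, $|\chi^\lambda(\hat\rho_m)|=|\chi^\zeta(\hat\rho_{m-2})|$. Therefore
$$u_m(\lambda)\ge u_{m-2}(\zeta)+1\ge2t_{m-2}+1=2t_m-1,$$
which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
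A nontrivial irreducible character $\psi$ of $\Alt_n$ lies under $\chi^\lambda$ for some nonlinear $\lambda\vdash n$. By Lemma \ref{alt} and \eqref{goal}, its multiplicity in each $\varphi^\alpha\varphi^\beta$ is at least $t_m$. The partition $(n-1,1)$ is not self-conjugate, so the last assertion follows from Lemma \ref{alt} and Example \ref{small}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{min}]
By Example \ref{small}(a), the value $m-1$ is attained. Let $\lambda\vdash n_m$ be nonlinear, with $\lambda_1\ge\lambda'_1$. If $m$ is odd, then $g_m(\lambda)\ge2t_m=m-1$ by Theorem \ref{gap}. Let $m$ be even. By Lemma \ref{box} and Example \ref{small}, we may assume that $\lambda_1\ge m$ and that $\lambda$ is neither $(n_m-1,1)$ nor $(5,5)$. Then $\lambda^-$ is nonlinear by Lemma \ref{strip}. Hence \eqref{gk}, Lemma \ref{kernel} and the odd case give
$$g_m(\lambda)\ge k_m(\lambda)+g_{m-1}(\lambda^-)\ge1+(m-2)=m-1. \qedhere$$
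\end{proof}

\end{document}
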